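\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\wl}{w_\lambda}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{Real algebraic knots and links of degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We complete the classification, up to smooth and up to rigid isotopy, of
irreducible real algebraic links of degree at most six in $\rp^3$, with no
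restriction on the genus. For non-planar curves of these degrees the
topological data and Viro's invariant determine the rigid isotopy class.
We show that this is false in degree seven.
\end{abstract}
\maketitle

The real points of a smooth irreducible real curve in $\p^3$ form a link in
$\rp^3$. As in Hilbert's sixteenth problem, one asks which links occur in a given
degree, and which curves are \emph{rigidly isotopic}, i.e.\ can be joined by a path
of smooth real curves. Bj\"orklund \cite{Bj} answered both questions for rational
curves of degree at most 5, and Mikhalkin and Orevkov \cite{MO} for curves of
degree at most 6 and genus at most 1. They later treated maximally writhed links
of any degree \cite{MO2,MO3}. A sextic may also have genus 2, 3, 4 or 10. Those
of genus 10 are planar and were classified by Nikulin \cite{Ni}. For genus 4 see
Degtyarev and Zvonilov \cite{DZ} and Krasnov \cite{Kr}. In genera 2 and 3 only
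the maximally writhed sextics seem to have been classified.

Here we remove the restriction on the genus from the theorem of \cite{MO}. There
are 20 rigid isotopy classes of sextics of genus 3 and 37 of genus 2
(Theorems \ref{g3} and \ref{g2}), which brings the total in degree 6 to 218.
It is observed in \cite[\S1.1]{MO2} that in the cases known from \cite{Bj,MO} the
class is determined by the link, its complex orientation and Viro's invariant.
We find the exact degree up to which this holds: it is true for all non-planar
curves of degree at most 6 (Theorem \ref{all}) and false in degree 7
(Theorem \ref{seven}). The results on plane curves and on genus at most 1 are
quoted, not reproved.

\section{Real curves and their deformations}
Unless stated otherwise, a curve $C$ is smooth, irreducible and real, and
$\R C\ne\emptyset$. We write $g$ for its genus, $\omega$ for its canonical class
and $C_1,\dots,C_l$ for the components of $\R C$. The quotient $F=C/\conj$ is a
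surface with boundary $\R C$. If $F$ is orientable, $C$ has \emph{type I} and the
orientations of $F$ induce the two \emph{complex orientations} of $\R C$.
Otherwise $C$ has \emph{type II}. If a real map $C\to\p^1$ has only real points
over $\rp^1$, then $C$ has type I and the complex orientations are pulled back
from $\rp^1$.

For a given $g$ the surface $F$ is determined by $l$ and the type. We call this
pair the \emph{species} of $C$ and write it as $l_\I$ or $l_\II$. Conformal
structures on $F$ form a connected space. Hence every diffeomorphism
$C/\conj\to C'/\conj$ is induced by a deformation of $C$ to $C'$, and the same is
true with marked points. Taking real parts identifies the space of real
holomorphic 1-forms with $H^1(F;\R)$. Any two boundary circles of $F$, and any
two crosscaps, can be exchanged by a half twist of a disc containing them. Such a
half twist acts on $H^1(F;\R)$ as a reflection.

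A real divisor is \emph{odd} or \emph{even} on $C_i$ according to the number of
its points there. These parities depend only on its class, and $\omega$ is even
on every component. The real classes of given degree and parities form a
$g$-dimensional torus \cite{GH}. A component of a curve in $\p^3$ is called odd if
the plane section is odd on it.

A non-planar curve $K\subset\p^3$ is given by $C$, a real class $L$, a real
4-dimensional subspace $V\subset H^0(L)$, and a basis of $V$. Reversing the
orientation of the basis gives the mirror image $K^*$. We write $K\sim K'$ for
rigid isotopy. We call $K$ and $K'$ \emph{equivalent} if $K'\sim K$ or
$K'\sim K^*$, and we call $K$ \emph{amphichiral} if $K\sim K^*$. Thus a connected
family of very ample triples $(C,L,V)$ gives one equivalence class.

\begin{lem}\label{smooth}
Let $f:X\to\p^3$ be a real map of a connected nodal curve. If
$H^1(f^*T_{\p^3})=0$, then $f$ extends to every small real deformation of $X$.
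This vanishing holds if $H^1(f^*\mathcal O(1))=0$, and also if $f$ is given by the
complete canonical system. It is preserved when a line is attached to $X$ at one
point.
\end{lem}
\begin{proof}
The obstructions to extending $f$ lie in $H^1(f^*T_{\p^3})$. By the Euler
sequence this group is the cokernel of
$H^1(\mathcal O_X)\to H^1(f^*\mathcal O(1))\otimes V^*$. In the canonical case this
map is dual to the identity of $H^0(\omega_X)$. Finally,
$H^1(T_{\p^3}|_\ell(-1))=0$ for a line $\ell$.
\end{proof}

Smoothing a node with real branches attaches a band to the quotient of the
normalization. A solitary node can be smoothed into an oval, which makes a hole
in the quotient, or so that it disappears, which adds a crosscap.

\section{Viro's invariant and hyperboloidal links}
Viro's rigid isotopy invariant $w(K)$ \cite{Vi} is a signed count of the real
double points of a generic projection. Solitary points are included, and
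crossings of different components are not. For an orientation $o$ of $\R K$ put
$$\lambda_{ij}=2\lk(K_i,K_j),\qquad \wl(K,o)=w(K)+\sum_{i<j}\lambda_{ij}.$$
So $\lambda_{ij}$ is the sum of the signs of the crossings of $K_i$ with $K_j$.
If $K$ has type I, then $\wl(K)$ refers to a complex orientation. All these
numbers change sign under reflection. If $K$ is obtained as in Lemma
\ref{smooth}, they can be read from a generic projection of $f(X)$. The smoothed
nodes of $X$ contribute nothing, and double points whose branches are disjoint
in space keep their signs.

We write $\la k$ for the trivial link of $k$ circles and $\sqcup$ for split
union. As in \cite[\S2]{MO}, $h_{\alpha,\beta}$ is the link formed by parallel
non-contractible curves of total class $(\alpha,\beta)$ on a hyperboloid
$\R Q=\rp^1\times\rp^1$. It is shown there that $h_{\alpha,\alpha}=\la\alpha$,
that $h_{\beta+1,\beta}$ is isotopic to a line, and that the links
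$h_{\alpha,\beta}\sqcup\la k$ with $\alpha-1>\beta\ge0$ are non-trivial and
pairwise distinct. We number the rulings so that two real lines of class $(1,0)$
have $\lambda=1$. Two parallel curves of class $(\alpha,\beta)$ then have
$\lambda=\alpha^2-\beta^2$.

\begin{lem}\label{hyp}
If $K\subset Q$ has bidegree $(a,b)$ and $(\R K,o)$ has class $(\alpha,\beta)$,
then $2\wl(K,o)=(\alpha^2-a)-(\beta^2-b)$.
\end{lem}
\begin{proof}
Let $m,m'$ be the generatrices through a generic point of $\R Q$. They meet $K$
in $a$ and $b$ points. Project from a nearby generic point. The double points
correspond to the pairs of points of $K\cap m$ and of $K\cap m'$. The sign of a
pair in $K\cap m$ depends only on the two tangent lines to $K$. It does not change
when we turn them, within the tangent planes of $Q$ and avoiding $m$, into
generatrices. Hence two real points with intersection signs
$\epsilon,\epsilon'$ contribute $\epsilon\epsilon'$, and all conjugate pairs
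contribute the same sign. This sign is $-1$, as one sees by computing $w$ of the
twisted cubic $y=x^2$ in $\p^1\times\p^1$ with $m=\{y=1\}$ and with $m=\{y=-1\}$.
If $r$ points of $K\cap m$ are real, the total is
$\frac12(\alpha^2-r)-\frac12(a-r)$. For $m'$ the signs are opposite, since a
reflection exchanges the rulings.
\end{proof}

A form of bidegree $(a,b)$ can take any values at the $ab$ nodes of a union of
$a+b$ real generatrices. We may therefore orient these lines arbitrarily and
smooth all nodes according to the orientations. We call the result a
\emph{grid curve}.

\section{Quintics of genus 2 and sextics of genus 4}
The only non-planar curves of degree at most 5 and genus at least 2 are the
quintics of genus 2.

\begin{prop}\label{quintic}
Quintics of genus 2 form 7 rigid isotopy classes. Three are amphichiral. They
have species $1_\II$, $2_\II$, $3_\I$ and the link $\rp^1\sqcup\la{l-1}$. Two have
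species $1_\I$, the link $\rp^1$ and $w=\pm2$. Two have the link $h_{3,0}$ and
$\wl=\pm4$.
\end{prop}
\begin{proof}
Every class of degree 5 is very ample with $h^0=4$. So the species and the number
of odd components determine the equivalence class, and there are five
possibilities. The first three are realized by $(1:x:x^2:y)$, where $y^2$ is a
quintic polynomial in $x$ with 1, 3 or 5 real roots. These curves are invariant
under $y\mapsto-y$. The other two are the grid curves of bidegree $(3,2)$ and
classes $(3,2)$ and $(3,0)$, to which we apply Lemma \ref{hyp}.
\end{proof}

The next statement is essentially known \cite{DZ,Kr}. We prove it in the form
needed below.

\begin{prop}\label{g4}
Sextics of genus 4 form 8 rigid isotopy classes. The species $1_\I$ gives two,
with the knot $h_{3,1}$ and $w=\pm4$. Each of $1_\II,\dots,4_\II,3_\I,5_\I$ gives
one amphichiral class, with the link $\la l$ and $w=0$.
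\end{prop}
\begin{proof}
These sextics are the canonical models of non-hyperelliptic curves. The
hyperelliptic locus has codimension 2, so each species gives one equivalence
class. Unless the species is $1_\I$, the surface $F$ has two holes or two
crosscaps. The half twist exchanging them reverses the orientation of
$V=H^1(F;\R)$, so the curve is amphichiral.

A generic canonical curve lies on an ellipsoid or a hyperboloid. On an ellipsoid
every link is trivial. On a hyperboloid the non-contractible components, oriented
in parallel, have total class $(\alpha,\beta)$ with $|\alpha|,|\beta|\in\{1,3\}$.
If $|\alpha|=|\beta|$ the link is trivial. Otherwise one component meets every
real line of one ruling three times. Then the species is $1_\I$, the knot is
$h_{3,1}$, and $w=\pm4$. A grid curve shows that this case occurs.
\end{proof}

\section{Knots and links of degree 6 and genus 3}
In the tables below, each species listed in a row gives one equivalence class.
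Links and invariants are given up to reflection, and the entry $\wl$ applies only
to type I.

\begin{thm}\label{g3}
Sextics of genus 3 realize 9 topological types of pairs $(\rp^3,\R K)$ and form
20 rigid isotopy classes. The 11 equivalence classes are as follows. Only the two
in the second row are amphichiral.
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
link & species & $w$ & $\wl$\\\hline
$\la l$ & $1_\II,2_\II,3_\II,2_\I,4_\I$ & $1$ & $1$\\
$h_{2,0}\sqcup\la{l-2}$ & $2_\II,3_\II$ & $0$ & \\
$h_{2,0}\sqcup\la2$ & $4_\I$ & $0$ & $1$\\
$h_{2,0}$ & $2_\I$ & $2$ & $3$\\
$h_{4,2}$ & $2_\I$ & $2$ & $5$\\
$h_{4,0}$ & $4_\I$ & $1$ & $7$\\\hline
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
A class $L$ of degree 6 has $h^0=4$, and it is very ample exactly when
$L-\omega$ is not effective. Fix the parities. Let $T$ be the corresponding
3-torus of classes of degree 2, and $\Theta\subset T$ the set of effective ones.
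If $C$ is not hyperelliptic, then $\Sym^2C$ embeds in the Picard variety, and
there are three cases.

With four odd components, $\Theta$ is empty. With none, $\Theta$ is the connected
surface obtained by gluing the M\"obius bands $\Sym^2C_i$ to $F$. It is
non-orientable, so it does not separate $T$. With two odd components,
$\Theta=C_1\times C_2$. Its class modulo 2 in the Picard variety is
$[C_1]\wedge[C_2]\in\Lambda^2H_1(C;\Z/2)$, which is non-zero unless $C_1\cup C_2$
separates $C$. Thus $T\smallsetminus\Theta$ is connected, except possibly for the
species $2_\I$ with two odd components, where it has at most two components.

Leave this exception aside. Take any path $C_t$ with only finitely many
hyperelliptic members. The sets $T_t\smallsetminus\Theta_t$ are non-empty, and
their union is open in the torus bundle over the interval. The components of this
union project to open sets covering the interval. These sets are disjoint,
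because almost all fibres are connected. So the union is connected. Hence each
of the nine non-exceptional choices of the species and the number of odd
components gives one equivalence class.

In the exceptional case we may perturb $C$ to be non-hyperelliptic. It is then a
plane quartic with two nested ovals. Such quartics form a connected family
\cite{Kl}, over which the pairs $(T,\Theta)$ are locally trivial. This gives at
most two classes, and at most 11 in all.

All entries of the table are realized in bidegree $(4,2)$, where
$\wl(K,o)=\frac12(\alpha^2-\beta^2)-1$. First take $P(x)y^2=R(x)$, where $P,R$
are quartics, $PR$ has simple roots, and $PR\ge0$ on $l$ disjoint segments,
$1\le l\le4$. This hyperelliptic curve has real branch points, so it has type I
only for $l=4$. A segment bounded by a root of $P$ and a root of $R$ gives a
component of class $(1,0)$, and any other segment gives an oval. The number of
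segments of the first kind can be any even number not exceeding $l$. This gives
all entries except those of species $2_\I$. These are the grid curves of classes
$(2,2)$, $(0,2)$ and $(4,2)$. The table itself shows that the 11 curves are
pairwise non-equivalent, and that nine of them are not amphichiral.

Let $K$ be in the second row, with odd components $K_1,K_2$. Sliding the hole
$K_1$ of $F$ along a one-sided loop reverses the orientation of $K_1$ and fixes
the other boundary circles. By the connectedness proved above, this
diffeomorphism is induced by a rigid isotopy from $K$ to $K$ or to $K^*$. The
first is impossible, since $\lambda_{12}\ne0$ is constant along an isotopy. So
$K\sim K^*$.
\end{proof}

\section{Knots and links of degree 6 and genus 2}
Let $H$ be the Hopf link in an affine chart. Let $M_k$ consist of a conic and two
skew lines transverse to its plane, $k$ of which pierce the disc bounded by the
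conic. Thus $M_0=h_{2,0}\sqcup\la1$. The link $W_2(2,1,1)$ of \cite{MO2} is
obtained from $h_{3,0}$ by replacing one line with a positive two-strand cable
isotopic to $h_{3,1}$.

\begin{thm}\label{g2}
Sextics of genus 2 realize 14 topological types of pairs $(\rp^3,\R K)$ and form
37 rigid isotopy classes. The 21 equivalence classes are as follows. The
amphichiral ones are the four in the first row and the Hopf link of species
$2_\II$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|c|l|}\hline
link & species & $w$ & $\wl$ & curve\\\hline
$\la l$ & $1_\I,1_\II,2_\II,3_\I$ & $0$ & $0$ & $X_a^{+-}$\\
$\la l$ & $1_\I,1_\II,2_\II,3_\I$ & $2$ & $2$ & $X_a^{++}$\\
$h_{2,0}\sqcup\la{l-2}$ & $2_\II,3_\I$ & $1$ & $2$ & $X_b^{++}$\\
$h_{2,0}\sqcup\la1$ & $3_\I$ & $1$ & $0$ & $X_b^{-+}$\\
$H\sqcup\la{l-2}$ & $2_\II,3_\I$ & $0$ & $2$ & $X_c^{++}$\\
$h_{3,1}\sqcup\la{l-1}$ & $1_\II,2_\II,3_\I$ & $2$ & $2$ & $X_d^{++}$\\
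$h_{3,1}$ & $1_\I$ & $4$ & $4$ & $X_e^{+-}$\\
$h_{5,3}$ & $1_\I$ & $6$ & $6$ & $X_e^{++}$\\
$M_1$ & $3_\I$ & $1$ & $4$ & $X_f^{+-}$\\
$M_2$ & $3_\I$ & $1$ & $6$ & $X_f^{++}$\\
$W_2(2,1,1)$ & $3_\I$ & $3$ & $8$ & \\\hline
\end{tabular}
\end{center}
\end{thm}

The last column is explained below. We borrow two ideas from \cite{MO}: moving a
centre of projection in $\rp^4$ until the curve becomes singular, and comparing
resolutions of multinodal curves encoded by chord diagrams. We work directly
with the secant variety instead of plane diagrams.

\subsection{Chords and walls}
Let $g=2$ and $\deg L=6$. Then $L$ embeds $C$ in $\p^4$. The span $[Z]$ of an
effective divisor $Z$ has dimension $\deg Z-1-h^0(\omega-L+Z)$. A \emph{chord} is
a line $[D]$ with $\deg D=2$. It follows that $C$ has no trisecants, and that
\begin{equation}\label{meet}
\begin{gathered}
\text{distinct chords $[D]$, $[D']$ meet outside $C$ if and only if}\\
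\text{$D$ and $D'$ are disjoint and $D+D'\in|L-\omega|$.}
\end{gathered}
\end{equation}
Let $S$ be the union of all chords. Our sextics are the projections of $C$ from
the points $q\in\rp^4\smallsetminus S$.

The hypersurface $S$ is the image of a $\p^1$-bundle over $\Sym^2C$. If $[2D]$
is a hyperplane, i.e.\ $2D\notin|L-\omega|$, this map is an immersion along
$[D]\smallsetminus C$, with tangent space $[2D]$. For reduced $D$ this is
Terracini's lemma. For $D=2p$, parametrize $C$ locally by a vector $\gamma(t)$.
The chord with parameters $t\pm\sqrt\delta$ consists of the points
$\gamma'+\frac\delta6\gamma'''+s(\gamma+\frac\delta2\gamma'')+O(\delta^2)$, and
the claim follows by differentiating in $s,t,\delta$.

A \emph{wall point} is a point of $\rp^4\smallsetminus C$ that lies on exactly one
chord $[D]$, where $2D\notin|L-\omega|$. Near it $\R S$ is smooth and has two
sides. Each side gives an equivalence class of sextics, and this class is
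constant when $C$, $L$ and the wall point vary continuously.

\begin{defn}
A \emph{diagram} on $C$ is a pair $(D_1,D_2)$ of disjoint real effective divisors
of degree 2 that are not both canonical.
\end{defn}

Given a diagram, put $L=\omega+D_1+D_2$ and $x=[D_1]\cap[D_2]$. A non-canonical
class of degree 2 contains just one effective divisor. Hence $D_1$ and $D_2$ are
not linearly equivalent, and by \eqref{meet} no third chord contains $x$. The
hyperplanes $[2D_1]$ and $[2D_2]$ are distinct, since $\deg L<8$. So near $x$ the
set $\R S$ consists of two transverse smooth sheets. The sextics given by the four
quadrants are called the \emph{resolutions} of the diagram. The set of their
equivalence classes is invariant under deformations of $(C,D_1,D_2)$, including
those in which some $D_i$ becomes a double point.

A wall point $q\in[D]$ is \emph{exceptional} if $l=3$, the divisor $D=p_1+p_2$
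consists of distinct points of one component, the divisor $D'\in|L-\omega-D|$ has
a point on each of the other two components, and $p_1,p_2$ separate $q$ from
$[D]\cap[D']$ on the real chord. These data form a connected family. So the
sides of exceptional wall points give at most two equivalence classes, which we
also call exceptional. Their curves have two odd components.

\begin{lem}\label{reduce}
Every sextic of genus 2 is equivalent to a resolution of a diagram or belongs to
an exceptional class.
\end{lem}
\begin{proof}
We may assume $L\ne3\omega$. By \eqref{meet}, every point of $S$ outside a
subvariety of dimension at most 2 lies on a unique chord $[D]$, where $D$ is
reduced and $D'\in|L-\omega-D|$ is non-canonical and disjoint from $D$. Move the
centre $q$ along a generic path until it first meets $\R S$. It is then a wall
point on such a chord, and $(D,D')$ is a diagram. If $q$ can be moved to
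$x=[D]\cap[D']$ along the real chord without meeting $C$, we are done.

Otherwise $D$ consists of two real points $p_1,p_2$ separating $q$ from $x$.
Suppose $q$ is not exceptional. Then either $D'$ is even on all components, or it
is odd on a component containing some $p_i$. In both cases the 2-torus of classes
with the parities of $D'$ contains the classes $p_i+s$, where $s$ runs over a
component of $\R C$. Keep $C$ and $D$ fixed, and move $D'$ along a generic path in
this torus until one of its points first crosses a point of $D$, say $p_1$. The
path avoids the classes of $\omega$ and $D$. We put $L=\omega+D+D'$ and keep $q$
inside its segment of the chord, so $q$ remains a wall point.

View the sections of $L$ as 1-forms with poles on $D+D'$. By the residue theorem,
$x$ is the functional $\Res_{p_1}+\Res_{p_2}$. Let $t$ be a coordinate centred at
$p_1$, and let $t=\tau$ be the moving point of $D'$. In the local frame
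$dt/(t(t-\tau))$ of $L$, the functional $\Res_{p_1}$ is $-1/\tau$ times evaluation
at $p_1$. So when $\tau$ changes sign, $x$ passes through $p_1$ into the segment
containing $q$. Now $q$ can be moved to $x$.
\end{proof}

\subsection{Binodal sextics}
Suppose $D_i$ lies on one component and bounds an arc free of points of the other
divisor. Then we can shrink this arc and make $D_i$ imaginary. Hence, up to
numbering, every diagram can be deformed to one of the following kinds.
\begin{enumerate}
\item[(a)] Both $D_1$ and $D_2$ are imaginary.
\item[(b)] $D_1$ joins $C_1$ to $C_2$, and $D_2$ is imaginary.
\item[(c)] Both divisors join $C_1$ to $C_2$.
\item[(d)] The points of $D_1$ and $D_2$ alternate on $C_1$, and the species is
not $1_\I$.
\item[(e)] The points alternate on $C_1$, and the species is $1_\I$.
\item[(f)] $D_1$ joins $C_1$ to $C_2$, and $D_2$ joins $C_1$ to $C_3$.
\end{enumerate}
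For a given species each kind is one deformation class. Indeed, the marked
surfaces $F$ are diffeomorphic, and the excluded pairs of canonical divisors have
codimension 2.

The projection from $x$ is given by the space $V$ of forms with opposite residues
at the two points of each $D_i$. Its image $X$ is thus the canonical model of the
binodal curve of arithmetic genus 4 obtained by gluing these points. We write
$X_a,\dots,X_f$ according to the kind. Orient $\R C$, by a complex orientation if
$C$ has type I. In a resolution the $i$-th node becomes a double point of a generic
projection, with a sign $c_i$. This sign changes when the centre crosses the
$i$-th sheet of $\R S$ \cite[\S4]{MO}. We denote the four resolutions by
$X^{c_1c_2}$. Note that $(X^{c_1c_2})^*=(X^*)^{-c_1,-c_2}$.

\begin{lem}\label{inv}
For the kinds {\rm(a)--(d)}, the numbers $w$ and $\lambda_{ij}$ of $X^{c_1c_2}$
are equal to the contributions of the two nodes alone. After replacing $X_e$ and
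$X_f$ by their mirror images if necessary, we have $w=4+c_1+c_2$ for the kind
{\rm(e)}, and
$$w=\lambda_{23}=1,\qquad\lambda_{12}=1+c_1,\qquad\lambda_{13}=1+c_2$$
for the kind {\rm(f)}.
\end{lem}
\begin{proof}
Let $w^0$ and $\lambda^0_{ij}$ be the contributions of the other double points of
a generic projection of $X$. Reorient the components by signs $\epsilon_i$. By
Lemma \ref{smooth} we can smooth the nodes according to the new orientation $o$,
turning solitary nodes into ovals. We obtain a sextic $Y$ of genus 4 with
$$\wl(Y,o)=w^0+\sum_{i<j}\epsilon_i\epsilon_j\lambda^0_{ij}.$$
The surface $Y/\conj$ is orientable with connected boundary exactly when the kind
is (e) or (f) and all $\epsilon_i$ are equal. By Proposition \ref{g4} the sum is
$\pm4$ in these cases and 0 in all others. Solving these linear equations gives
the lemma.
\end{proof}

From now on $X_e$ and $X_f$ are normalized as in Lemma \ref{inv}.

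\begin{lem}\label{mirror}
For the kinds {\rm(a)--(d)} we have $X^{c_1c_2}\sim(X^*)^{c_1c_2}$.
\end{lem}
\begin{proof}
Let $\phi$ be a diffeomorphism of $F$ preserving the image of each $D_i$. It is
induced by a loop of diagrams. Suppose its orientation-preserving lift to $C$
transposes the two points of $n$ of the divisors $D_i$. Taking the residue at one
point of each $D_i$, divided by $\sqrt{-1}$ if $D_i$ is imaginary, gives an exact
sequence
$$0\to H^1(F;\R)\to V\to\R^2\to0.$$
So the loop deforms $X$ to $X^*$ if $(-1)^n\det(\phi^*|H^1(F;\R))=-1$. It
preserves the signs $c_i$ if, at each node with real branches, $\phi$ preserves
the orientations of both branches or reverses both. The following choices of
$\phi$ satisfy both conditions.
\begin{itemize}
\item Kinds (a), (b) of type II: slide the image of $D_2$ along a one-sided loop.
Here $\det=1$ and $n=1$.
\item Kinds (a), (d) with $l=3$: exchange two unmarked holes by a half twist.
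Here $\det=-1$ and $n=0$.
\item Kind (a) of species $1_\I$, and kind (b) with $l=3$: reverse the
orientation of $F$, keeping each boundary circle and each marked point. For the
holed torus $\det=-1$ and $n=2$. For the pair of pants $\det=1$ and $n=1$.
\item Kind (c): exchange $C_1$ and $C_2$ by a half twist. Here $\det=-1$ and $n=2$.
\item Kind (d) of type II: exchange the two crosscaps if $l=1$, and slide the
unmarked hole along a one-sided loop if $l=2$. Here $\det=-1$ and $n=0$. (For
$l=2$ the boundary circles form a basis of $H_1(F;\R)$.)\qedhere
\end{itemize}
\end{proof}

\begin{coro}\label{list}
Every resolution is equivalent to one of
$$X_k^{++},\ X_k^{+-}\ \ (k=a,c,d,e,f),\qquad X_e^{--},\ X_f^{--},\qquad
X_b^{++},\ X_b^{-+}.$$
The curves $X_a^{+-}$ are amphichiral. If $l=2$, then $X_c^{++}$ is amphichiral
and $X_b^{++}\sim X_b^{-+}$.
\end{coro}
\begin{proof}
For the kinds (a)--(d), Lemma \ref{mirror} gives
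$(X^{c_1c_2})^*\sim X^{-c_1,-c_2}$. For all kinds except (b), some loop of diagrams
exchanges $D_1$ with $D_2$ and preserves the orientation of $\R C$. It takes
$X^{+-}$ to $X^{-+}$ or to $(X^*)^{-+}$. For (a), (c), (d) these two curves are
rigidly isotopic, and for (e), (f) the second has the wrong value of $w$. So
$X^{+-}\sim X^{-+}$.

If $l=2$, some loop of diagrams reverses the orientation of $C_2$ alone. Together
with Lemma \ref{mirror} it gives $X_b^{++}\sim X_b^{-+}$ and
$X_c^{++}\sim X_c^{--}$. All assertions follow from these relations.
\end{proof}

\subsection{A move of the diagrams}
The remaining coincidences all come from one plane section of $S$. The real
canonical divisors form a circle. For $u\in\R C$ let $B_u$ be the canonical
divisor containing $u$.

\begin{lem}\label{move}
Let $u,v,y,z$ be distinct real points such that $y+z$ is canonical and $u+v$ is
not. Let $B$ be a real canonical divisor separated from $y+z$ by $B_u$ and $B_v$.
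Then the diagrams $(u+y,v+z)$ and $(u+v,B)$ have equivalent resolutions. If
$u,v,y$ lie on three different components, then some resolution of $(u+y,v+z)$
belongs to an exceptional class.
\end{lem}
\begin{proof}
For both diagrams $L=2\omega+u+v$. The four points span a plane $\Pi$, and they
are its whole intersection with $C$ because $|\omega|$ has no base points.

We claim that $\Pi\cap S$ is the union of the six lines joining the four points.
Let another chord $[D]$ meet $\Pi$ outside $C$. Then $D$ is disjoint from
$u+v+y+z$, the chord meets $\Pi$ in one point, and $D+u+v+y+z$ is a hyperplane
section. So $D$ is canonical, and $[D]$ meets $[u+v]$ by \eqref{meet}. This proves
the claim.

The six lines cut $\R\Pi$ into twelve triangles, and the interior of each lies in
one component of $\rp^4\smallsetminus S$. Consider the segment $J$ of $[u+v]$ with
ends $u,v$ that does not meet $[y+z]$. It is a side of a triangle whose third
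vertex is $[u+y]\cap[v+z]$. By \eqref{meet} distinct canonical chords are
disjoint, so $B\mapsto[B]\cap[u+v]$ is an isomorphism $|\omega|\to[u+v]$. It
sends $B_u,B_v$ to $u,v$. Hence the given chord $[B]$ meets $J$, and our triangle
meets a quadrant of each of the two diagrams.

For the last assertion, use the triangle with the same vertex whose opposite side
is the segment of $[y+z]$ between $y$ and $z$ not meeting $[u+v]$. The interior
points of this side are exceptional wall points.
\end{proof}

\begin{coro}\label{share}
In each of the pairs {\rm(a,d)}, {\rm(a,e)}, {\rm(c,d)}, {\rm(b,f)} the two kinds
have a common equivalence class of resolutions, for every species in which both
occur. At most one exceptional class contains no resolution.
\end{coro}
\begin{proof}
Take generic $u,v\in C_1$. The parity of the number of points of a real canonical
divisor on an arc $uv$ changes exactly at $B_u$ and $B_v$. So if $y+z$ does not
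alternate with $u+v$, then $B$ does, and $(u+v,B)$ has kind (d) or (e). Taking
$y,z\in C_2$ gives the pair (c,d). We may also take $y,z\in C_1$, with $y+z$ close
to $B_u$ on the appropriate side. Only one of the three pairings of four points on
a circle alternates. So, after exchanging $y$ and $z$ if necessary, $(u+y,v+z)$
deforms to the kind (a). This gives (a,d) and (a,e). The choice $u\in C_2$,
$v\in C_3$, $y,z\in C_1$ gives (b,f) and the last assertion.
\end{proof}

\subsection{Completing the classification}
\begin{proof}[Proof of Theorem \ref{g2}]
By Lemma \ref{reduce} it remains to examine the curves of Corollary \ref{list}
and the exceptional classes. The invariants of the former are given by Lemma
\ref{inv}. We find their links and identify the common classes of Corollary
\ref{share}.

\emph{Kind} (a). Smoothing both nodes into ovals gives a disconnected link of
genus 4, which is trivial by Proposition \ref{g4}. The link of each resolution is
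isotopic to a sublink of it, so it is $\la l$.

\emph{Kind} (b). Resolve the first node and smooth the solitary node so that it
disappears. This gives a sextic of genus 3 and type II with two odd components,
whose link is that of $X_b^{c_1c_2}$. By Theorem \ref{g3} it is
$h_{2,0}\sqcup\la{l-2}$.

\emph{Kind} (c). Take three plane sections of a sphere. Let two be circles
crossing at two points, and let the real locus of the third be empty or disjoint
from them. Smoothing the four imaginary nodes gives $X_c$ with $l=2$ or $3$. Hence
$X_c^{+-}$ has the link $\la l$ and $X_c^{++}$ has the link $H\sqcup\la{l-2}$.

\emph{Kind} (d). Let two conics $P=0$, $R=0$ meet at four real points. Perturb the
plane quartic $P^2+R^2=0$ so that one solitary node persists, $l$ nodes become
small, nearly elliptic ovals, and the rest disappear. The normalization has genus
2 and species $1_\II$, $2_\II$ or $3_\I$. Attach to one oval two skew lines
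transverse to the plane. An ellipse with two such lines lies on a hyperboloid,
where the three curves have classes $(1,1)$, $(1,0)$, $(1,0)$ up to symmetry.
Their oriented smoothing is $h_{3,1}$, with $w=\pm3$. Smooth the two attachment
points of our curve in the same way (Lemma \ref{smooth}), and perturb the map to
an embedding. We get a sextic with the link $h_{3,1}\sqcup\la{l-1}$ and with
$w=\pm3\pm1\ne0$, the last term coming from the solitary node.

This link is non-trivial, has no odd components, and has all $\lambda_{ij}=0$. So
the sextic can only be equivalent to $X_d^{++}$. The common class of (a) and (d)
is therefore that of $X_d^{+-}$, and since $w=0$ it is that of $X_a^{+-}$. The
common class of (c) and (d) has $\lambda_{12}=0$ and $w=0$. So $X_c^{+-}$ is
equivalent to $X_a^{+-}$ as well.

\emph{Kind} (e). Comparing the values of $w$ shows that the common class of (a)
and (e) is that of $X_e^{--}$ and $X_a^{++}$. In particular $X_e^{--}$ is unknotted.

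On a hyperboloid take the graphs of three real M\"obius transformations, of classes
$(1,1)$, $(1,1)$, $(1,-1)$, such that the first two bound a small bigon away from
the third. Smooth the four nodes on the third graph according to these
orientations. If we pull the sides of the bigon apart, we get an embedded
three-sheeted covering of $\rp^1$ of class $(3,1)$, which is connected. The sides
of the bigon have the same direction, so the nodes alternate. Thus our binodal
curve has kind (e). It follows that $X_e^{+-}$ is $h_{3,1}$, and that $X_e^{++}$
and $X_e^{--}$ are obtained from it by opposite full twists of two strands along a
segment of a generatrix joining consecutive sheets.

Straighten the knot to $\{(3s,s)\}\subset\R^2/\Z^2$, so that the segment joins
$(0,0)$ to $(0,\frac13)$. Slide its second end along the knot to
$(\frac12,\frac12)$. The segment becomes half of a circle of class $(1,1)$. This
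circle is a meridian of a solid torus bounded by the hyperboloid, and the knot is
a closed two-strand braid in that solid torus. So the twists change the class to
$(3,1)\pm2(1,1)$, giving $h_{5,3}$ and the unknot. Hence $X_e^{++}$ is $h_{5,3}$.

\emph{Kind} (f). On a hyperboloid take a real conic, two real lines of one ruling
and two conjugate lines of the other. Smoothing the six imaginary nodes gives a
curve of kind (f). Each real line meets the plane of the conic only at the node.
So $X_f^{--}$, $X_f^{+-}$, $X_f^{++}$ have the links $M_0$, $M_1$, $M_2$. By Lemma
\ref{inv} the common class of (b) and (f) is that of $X_f^{--}$ and $X_b^{++}$.

We have obtained the first ten rows of the table, and by Corollary \ref{share}
there is at most one more class. By \cite[Theorems 2 and 3]{MO2} there is a sextic
of genus 2 with the link $W_2(2,1,1)$ and $\wl=8$. Its numbers $\lambda_{ij}$ are
$2,2,1$, so $w=3$. It is not in the first ten rows, so it gives the last one.

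The 21 classes are distinguished by the data in the table. Five are amphichiral
by Corollary \ref{list}. Each of the other sixteen has $w\ne0$, or has type I and
$\wl\ne0$. This gives $5+2\cdot16=37$ rigid isotopy classes.
\end{proof}

\section{Classifying invariants in degrees 6 and 7}
Say that two curves have the \emph{same topological data} if they have the same
degree, genus and type and their links are smoothly isotopic. For type I we
require the isotopy to take a complex orientation to a complex orientation.

\begin{thm}\label{all}
Two non-planar curves of degree at most 6 are rigidly isotopic if and only if
they have the same topological data and the same invariant $w$. Curves of degree
6 in $\p^3$ form 218 rigid isotopy classes:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
genus & $0$ & $1$ & $2$ & $3$ & $4$ & $10$\\\hline
number of classes & $38$ & $52$ & $37$ & $20$ & $8$ & $63$\\\hline
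\end{tabular}
\end{center}
\end{thm}
\begin{proof}
For $g\le1$ both assertions follow from \cite{Bj,MO}; see \cite[\S1]{MO2}, where
the case of elliptic quartics is corrected. By Castelnuovo's bound the other
non-planar curves are those of Propositions \ref{quintic}, \ref{g4} and Theorems
\ref{g3}, \ref{g2}. In these lists the equivalence classes are distinguished by
the species, the link, $w$ and, for type I, $\wl$. A curve that is not
amphichiral is distinguished from its mirror image by the sign of $w$ or $\wl$.

Sextics of genus 10 are planar. Since $PGL_3(\R)$ is connected, their classes in
$\p^3$ and in $\p^2$ are the same. There are 64 such classes \cite{Ni}, one of
which has no real points.
\end{proof}

The word ``non-planar'' is needed, since plane sextics with the same number of
ovals give the same link and have $w=0$. The bound on the degree cannot be raised
either.

\begin{thm}\label{seven}
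There are two curves of degree 7, genus 4 and type I that have the same
topological data and $w=1$, but are not rigidly isotopic. Their link consists of
a line, a meridian of this line and a split unknot.
\end{thm}

By Bj\"orklund's theorem \cite{Bj2} the two curves are flexibly isotopic. We
distinguish them by the parities of their pencils of degree 3. The main step is
to show that these pencils cannot become imaginary during a rigid isotopy.

\subsection{Canonical curves on an ellipsoid}
On a non-hyperelliptic curve of genus 4 the pencils of degree 3 are cut by the
rulings of the quadric containing the canonical model. If this quadric is an
ellipsoid, neither pencil is real.

\begin{lem}\label{nest}
If a canonical curve of genus 4 and species $3_\I$ lies on an ellipsoid, then its
components, with a complex orientation, are three parallel circles running in the
same direction.
\end{lem}
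\begin{proof}
This is a case of Rokhlin's formula \cite{Ro}, due for the ellipsoid to Zvonilov
\cite{Zv}. Let $C_\pm$ be the halves of $C$, and write
$\partial C_+=\partial\sum n_iR_i$, where $R_i$ are the regions of the oriented
sphere $\R Q$. The cycle $Z=C_+-C_--2\sum n_iR_i$ is invariant under $\conj$, so
it is homologous in $Q$ to a multiple of $\R Q$. Rokhlin's computation gives
$$Z^2=18-4\sum n_i^2\chi(R_i),\qquad Z\cdot\R Q=2\sum n_i\chi(R_i),\qquad
(\R Q)^2=-2.$$
Hence $2\sum n_i^2\chi(R_i)-(\sum n_i\chi(R_i))^2=9$. If the circles bound
disjoint discs, take $n_i=0$ outside them. The left side is then at most 6, which
is impossible. So the circles are parallel. With coefficients $0$ and $n$ on the
two discs we get $n^2=9$, which means that all three have the same direction.
\end{proof}

For an oriented line $\ell$ and an oriented closed curve $\Gamma$, let
$\ell\cdot\Gamma$ be the sum of the signs of their crossings in a generic
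projection, not counting a common point. If they are disjoint, this is
$2\lk(\ell,\Gamma)$. If they meet once without tangency, it is the mean of the two
values obtained by pushing $\ell$ off $\Gamma$.

\begin{lem}\label{sign}
Let $K$ have degree 7, genus 4 and species $3_\I$, and let $K_1$ be its only odd
component. If $K$ is not hyperelliptic and its canonical model $C$ lies on an
ellipsoid, then $w\lambda_{12}\ge0$ and $w\lambda_{13}\ge0$.
\end{lem}
\begin{proof}
A class $L$ of degree 7 has $h^0=4$. It fails to embed an effective divisor $D$ of
degree 2 exactly when $L=\omega+D-r$ for a point $r$. Suppose that such an $L$ is
real and not of the form $\omega+p$, so that $r\notin D$. A second representation
$(D',r')$ would give two distinct linearly equivalent divisors $D+r'$ and $D'+r$.
They would span a real pencil if $(D',r')$ were conjugate to $(D,r)$, and also if
both pairs were real. So $(D,r)$ is real and unique. Also
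$h^0(L-2D)=h^0(\omega-D-r)=1$, as there is no real pencil of degree 3. Thus for
reduced $D$ the image of $C$ has one node and no other singularities.

Move the class of $K$ along a generic path in its 4-torus until it first ceases
to be very ample. The classes with $r\in D$ or with non-reduced $D$ have dimension
at most 2, so the path avoids them. Hence $K$ is rigidly isotopic to a resolution
of a one-nodal curve $N$ as above. The projection of $N$ from its node is given by
$|\omega-r|$. It is the stereographic projection $\Gamma$ of $C$ from $r$, and it
has no real singular points. The parities leave two cases.

Suppose $D$ is even on all components and $r\in C_1$. We can deform $D$ to an
imaginary pair without meeting $r$. Different components of $N$ remain disjoint,
so the $\lambda_{ij}$ do not change. At the end these components have disjoint
projections from the solitary node. So all $\lambda_{ij}$ vanish.

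Otherwise, after exchanging the indices 2 and 3 if necessary, $D=p_1+p_2$ with
$p_1\in C_1$ and $p_2,r\in C_2$. Then $\Gamma_2$ is a pseudoline and
$\Gamma_1,\Gamma_3$ are ovals. As in \cite[\S5]{MO}, put the node at $(0:0:0:1)$
and contract the last coordinate. Then $N$ becomes a smoothing of
$\Gamma\cup\ell_1\cup\ell_2$, where $\ell_i$ joins the node to the image of $p_i$.
With $c=\pm1$ the sign of the resolution, we get
$$w=\ell_1\cdot\Gamma_1+\ell_2\cdot\Gamma_2,\qquad
\lambda_{12}=\ell_1\cdot\Gamma_2+\ell_2\cdot\Gamma_1+c,\qquad
\lambda_{13}=\ell_1\cdot\Gamma_3.$$
Up to a sign depending only on $i$, the number $\ell_i\cdot\Gamma_j$ is twice the
winding number of $\Gamma_j$ about $p_i$ in the stereographic plane, averaged over
the two sides if $i=j$. For the pseudoline the winding number is $\frac12$ on one
side and $-\frac12$ on the other. Hence $\ell_2\cdot\Gamma_2=\ell_2\cdot\Gamma_1=0$
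and $\ell_1\cdot\Gamma_1=\epsilon$ with $\epsilon=\pm1$. By Lemma \ref{nest}, all
non-zero winding numbers about a point inside $\Gamma_1$ have the same sign. So
$\ell_1\cdot\Gamma_2=\epsilon$ and $\ell_1\cdot\Gamma_3\in\{0,2\epsilon\}$. Thus
$w=\epsilon$ and $\lambda_{12},\lambda_{13}\in\{0,2\epsilon\}$.
\end{proof}

\subsection{Two septics and proof of Theorem \ref{seven}}
Let $Q$ be the hyperboloid $x^2+y^2-z^2=1$ and $A$ its section by $z=0$. Choose
$b\in\R Q$ with $z>0$, and let $m$ be the line through $b$ and $-b$. The tangent
plane at $b$ meets $A$ in two real points, so we can choose points $a_1,a_2\in\R A$
on different sides of it. The lines $a_1b$ and $a_2b$, oriented upwards, cross
$\R Q$ at $b$ in opposite directions.

Take the union of the plane $z=0$ and a very thin cylinder around $m$. A small
generic perturbation of this cubic cuts a smooth canonical curve $C$ on $Q$. Its
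real locus consists of a circle $C_1$ close to $\R A$ and small ovals $C_2,C_3$
around $b,-b$. Each real plane through $m$ meets $C$ in six real points, so $C$ has
type I. The circle $C_1$ bounds an almost flat disc $\Delta_1$, and $C_2,C_3$ bound
small discs $\Delta_2,\Delta_3\subset\R Q$. Orient the discs by a complex
orientation of $\R C$. Both pencils of degree 3 on $C$ are real, and they are odd
on $C_1$ only.

One of the lines $a_ib$ crosses the plane $z=0$, oriented as $\Delta_1$, and the
disc $\Delta_2$ with opposite signs. Move it slightly in two ways. Let $\ell$ meet
$C_1$ and pierce the interior of $\Delta_2$, and let $\ell'$ meet $C_2$ and pierce
the interior of $\Delta_1$. Neither line has other common points with $C$ or with
the discs. We can orient them so that
$$\ell\cdot C_1=1,\quad\ell\cdot C_2=-2,\qquad
\ell'\cdot C_2=1,\quad\ell'\cdot C_1=-2.$$
By Lemma \ref{smooth} the nodes of $C\cup\ell$ and $C\cup\ell'$ can be smoothed
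according to these orientations. We obtain curves $K$ and $K'$ of degree 7, genus
4 and type I, which as abstract curves are close to $C$.

Shrinking the disc attached to the line shows that each link consists of a line,
a meridian with $\lambda=-2$, and a split unknot. So the two oriented links are
isotopic. Since $w(C)=0$ by Proposition \ref{g4}, we have $w(K)=w(K')=1$. The
pencils of degree 3 are odd on the odd component of $K$, and even on the odd
component of $K'$.

Suppose that $K_t$ is a rigid isotopy from $K$ to $K'$. Classes of degree 7 are
non-special, very ampleness is an open condition, and hyperelliptic curves have
codimension 2. So we may assume that no $K_t$ is hyperelliptic. Each $K_t$ has
$w=1$, and $\lambda=-2$ for the odd component and its meridian. By Lemma
\ref{sign}, the quadric $Q_t$ containing the canonical model of $K_t$ is never an
ellipsoid. It is irreducible and has infinitely many real points. So it is a
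hyperboloid or a cone with real generatrices.

Thus for every $t$ the real lines of $Q_t$ cut real divisors of degree 3. Their
parities do not depend on the line, because the two pencils add up to $\omega$,
which is even. The pairs formed by $t$ and a real line of $Q_t$ make up a compact
set, on which the parities are locally constant. Hence the parities do not depend
on $t$. They differ on the odd components of $K$ and $K'$, a contradiction. \qed

\end{document}
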